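\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Bounding the hair of spinning dark compact objects\\ with their surface curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact object without a horizon need not have the multipole moments of a Kerr black hole. Slow-rotation expansions suggest that, if the curvature at its surface is moderate, spin-induced deviations can be as large as $1/|\log\epsilon|$, where $\epsilon$ measures the closeness of the surface to the would-be horizon. We prove a much stronger bound in the full nonlinear theory and with no expansion in the spin. For a stationary, axisymmetric vacuum exterior bounded by a regular surface, each multipole moment differs from its Kerr value by at most a constant times $\epsilon$ times the dimensionless surface curvature. Soft objects therefore lose all their hair linearly in $\epsilon$. Exact static solutions attain this scaling.
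\end{abstract}

\section*{Keywords}
exotic compact objects; multipole moments; no-hair theorems

\section{Introduction}

In General Relativity the Geroch--Hansen multipole moments~\cite{GH} of an isolated black hole (BH) are fixed by its mass $M$ and spin $\chi=J/M^2$, through $M_\ell+iS_\ell=M^{\ell+1}(i\chi)^\ell$. Extreme mass-ratio inspirals may test this relation for the quadrupole at the level of $10^{-4}$~\cite{BC}. To interpret such a test, one needs to know how far an exotic compact object (ECO) can depart from it.

The current answer, reviewed by Maggio, Pani and Raposo~\cite{MPR} (see also~\cite{CP}), is a conjecture of Raposo, Pani and Emparan~\cite{RPE}. An ECO is called \emph{soft} if its surface curvature is of order $1/M^2$. For an axisymmetric soft ECO with radius $r_+(1+\epsilon)$, the deviations from Kerr are expected to vanish as
\begin{equation}\label{old}
\frac{\delta M_\ell}{M^{\ell+1}}\to a_\ell\frac{\chi^\ell}{\log\epsilon}+b_\ell\,\epsilon
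\end{equation}
or faster, and likewise for $\delta S_\ell$. The first term is the important one for observations, because it is at the percent level even for $\epsilon=10^{-40}$. What is known about Eq.~\eqref{old} comes from three directions:
\begin{itemize}
\item Ref.~\cite{RPE} supports it with a finite-order expansion around Schwarzschild, in which both the spin and the deformations are small.
\item For static objects, Barcel\'o, Carballo-Rubio and Liberati~\cite{BCL} found that small deformations are bounded by the curvature times the squared lapse at the surface. Further almost-no-hair results for static axisymmetric objects are given in Ref.~\cite{BCGG}.
\item Particular slowly rotating models, such as anisotropic stars and gravastars, approach the Kerr moments at model-dependent rates~\cite{YY,Pani,GP}.
\end{itemize}
To our knowledge, no model-independent bound is available at finite spin.

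In this paper we prove such a bound, and find that the logarithmic term in Eq.~\eqref{old} is absent for soft ECOs with a regular surface. We assume nothing about the interior, and we require neither equatorial symmetry nor closeness to Kerr. Softness will mean that all polynomial invariants of the Weyl tensor are moderate. Ref.~\cite{RPE} uses the Kretschmann scalar alone, which is equivalent in the static case but has no definite sign for a spinning object.

The proof uses the linear system of Belinski and Zakharov~\cite{BZ}. The idea of integrating such a system around the boundary of the vacuum region is due to Varzugin~\cite{Var} and to Neugebauer and Meinel~\cite{NM}, who obtained the Kerr solution from an exact horizon in this way. The new steps here are to show that a single Weyl eigenvalue controls how much the surface differs from a horizon, and that their construction is stable under this difference.

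\section{Models of spinning exotic compact objects}\label{sec:models}

We consider a smooth, stationary and axisymmetric vacuum region outside an axisymmetric topological sphere $\mathcal S$, with metric
\begin{equation}\label{metric}
-N^2dt^2+h^2(d\varphi-\omega\,dt)^2+q_{AB}\,dx^Adx^B .
\end{equation}
Here $N>0$, and $h>0$ off the axis. An ergoregion is allowed. The orbit space $(\mathcal O,q)$ is simply connected. Its boundary consists of the northern and southern parts of the axis and of a meridian $\Gamma$ of $\mathcal S$.

In vacuum $\rho=Nh$ is harmonic on $\mathcal O$, and we define $z$ by $dz=\star d\rho$, so that $\star dz=-d\rho$. We choose the orientation so that $z$ increases northwards along the axis, where $|dz|=N$. We need $(\rho,z)$ to be coordinates only near infinity. There, with $r^2=\rho^2+z^2$, we require
\begin{equation}\label{AF}
\log N=-M/r+O(r^{-2}),\qquad \omega=2J/r^3+O(r^{-4}),\qquad M>0,
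\end{equation}
with the corresponding decay of the derivatives. From now on $M=1$, so that $J=\chi$.

Let us introduce the one-forms
\begin{equation}
\alpha=d\log N,\qquad \beta=d\log h,\qquad K=\frac{h}{2N}\,d\omega .
\end{equation}
We parametrize $\Gamma$ from south to north by the proper length $s\in[0,L]$. A prime denotes $d/ds$, and $s_*=\min(s,L-s)$ is the distance from the nearest pole. The unit tangent is $\tau$ and the outward unit normal is $n$, so that $(\star X)_\tau=X_n$ for any one-form $X$. We describe an ECO by three properties of its surface.
\begin{itemize}
\item \emph{Compactness.} We assume $\kappa:=\partial_nN>0$ on $\mathcal S$ and set
\begin{equation}
N_0=\max_{\mathcal S}N,\qquad \lambda=\max_{\mathcal S}\frac{N}{\kappa},\qquad \epsilon=\frac{N_0\lambda}{4}.
\end{equation}
The length $\lambda$ is the distance at which the lapse would vanish if extrapolated linearly inwards. For a Kerr surface $r=r_0$ with $r_0-r_+\ll r_+-r_-$ one finds $\epsilon\simeq(r_0-r_+)/2$, which agrees with the usual closeness parameter within a factor of two.

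\item \emph{Softness.} Let $Q=\mathsf E+i\mathsf B$ be the complex tidal tensor of the observers with zero angular momentum. The isometry $(t,\varphi)\to(-t,-\varphi)$ makes the azimuthal direction an eigenvector of $Q$. We call its eigenvalue $\mathcal W$ and set
\begin{equation}
w=1+\max_{\mathcal S}|\mathcal W| .
\end{equation}
Since $Q$ is traceless, $\mathcal W^3=\tfrac12\mathcal W\tr Q^2+\tfrac13\tr Q^3$, and hence
$|\mathcal W|\le\max(|\tr Q^2|^{1/2},|\tr Q^3|^{1/3})$. Thus $w=O(1)$ for a soft ECO. The Kretschmann scalar is $8\operatorname{Re}\tr Q^2$.

\item \emph{Regularity.} We call $\mathcal S$ \emph{$\Lambda$-regular} if
\begin{equation}\label{reg}
\begin{gathered}
L\le\Lambda,\qquad |h'|\le\Lambda,\qquad h\ge s_*/\Lambda,\qquad |\alpha_\tau|\le\Lambda s_*,\\
\kappa\le\Lambda,\qquad |K_n|\le\Lambda s_* .
\end{gathered}
\end{equation}
The first line says that the surface has ordinary size, no thin neck, and a redshift that varies by a bounded factor. The second bounds the surface gravity and the Komar angular momentum density. The Kerr surfaces $r=r_0\in(r_+,3]$ satisfy Eq.~\eqref{reg} with a single $\Lambda$ for all spins. In Sec.~\ref{sec:reg} we derive Eq.~\eqref{reg} from curvature bounds.
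\end{itemize}
The surface $\mathcal S$ can be that of the object, or any surface in vacuum that encloses it.

\section{ECO multipolar structure}

\subsection{Multipole moments and the soft-hair bound}

On the northern axis the Ernst potential of $\partial_t$ is $\mathcal E=f+ib$, with
\begin{equation}\label{fb}
f=N^2,\qquad b=2\int_{+\infty}^z\omega\,dz .
\end{equation}
Let us expand
\begin{equation}\label{xi}
\xi=\frac{1-\mathcal E}{1+\mathcal E}=\sum_{j\ge0}\frac{m_j}{z^{j+1}} .
\end{equation}
We use the following result of Fodor, Hoenselaers and Perj\'es~\cite{FHP}. Each moment $M_\ell+iS_\ell$ is a universal polynomial in $m_j$ and $\bar m_j$ with $j\le\ell$, and it equals $m_\ell$ for $\ell\le3$. The center of mass is the origin of $z$ for which $\operatorname{Re}m_1=0$. For Kerr, $\xi=1/(z-i\chi)$ and the polynomials take the values $(i\chi)^\ell$. We measure the hair, in the center-of-mass frame, by
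\begin{equation}
\delta_\ell=\big|M_\ell+iS_\ell-(i\chi)^\ell\big| .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For every $\Lambda$ there are positive constants $c_0$, $C$ and $C_\ell$, depending only on $\Lambda$ (and $\ell$), with the following property. If $\mathcal S$ is $\Lambda$-regular and $\lambda^2w\le c_0$, then}
\begin{equation}\label{main}
\delta_\ell\le C_\ell\,\epsilon\,w\quad\text{\emph{for all }}\ell\ge2,\qquad\quad |\chi|\le1+C\epsilon\,w .
\end{equation}

For a soft ECO the condition $\lambda^2w\le c_0$ only says that the surface is close to the would-be horizon. Equation~\eqref{main} then gives $\delta_\ell=O(\epsilon)$ for all moments, including the spin-induced ones, uniformly in the spin. It also shows that such an object cannot exceed the Kerr bound by more than $O(\epsilon)$.

The proof occupies the next three subsections. In it, $C$ and the constants implied by $O(\cdot)$ depend only on $\Lambda$, and $c_0$ is decreased when necessary. We write
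\begin{equation}
\eta=N_0\lambda w=4\epsilon w .
\end{equation}
Since $N_0\le\Lambda\lambda$, we have
\begin{equation}\label{eta}
N_0^2\le\Lambda\eta,\qquad \eta\le\Lambda c_0 .
\end{equation}

\subsection{Geometry of the surface}

Let us take the coframe $e^0=Ndt$, $e^3=h(d\varphi-\omega dt)$, completed by an orthonormal coframe $e^A$ of $q$. Then $de^0=\alpha\wedge e^0$ and $de^3=\beta\wedge e^3-2K\wedge e^0$. The connection forms with a Killing index are
\[
\theta^0{}_A=\alpha_Ae^0+K_Ae^3,\qquad \theta^3{}_A=\beta_Ae^3-K_Ae^0,\qquad \theta^0{}_3=K .
\]
The curvature forms that we need are
\begin{align}
\Theta^0{}_3&=(\beta-\alpha)\wedge K-\big(\alpha\cdot\beta+|K|^2\big)\,e^0\wedge e^3,\label{curv1}\\
\Theta^0{}_A&=\Big(\frac{\nabla_B\nabla_AN}{N}-3K_AK_B\Big)e^B\wedge e^0+\big(\nabla_BK_A+K_A\beta_B+\beta_AK_B\big)e^B\wedge e^3 .\label{curv2}
\end{align}
Up to signs, the two components of $\Theta^0{}_3$ are the real and imaginary parts of $\mathcal W$. Calling them $\mathcal W_1$ and $\mathcal W_2$, on $\Gamma$ we have
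\begin{align}
\alpha_n\beta_n&=\mathcal W_1-\alpha_\tau\beta_\tau-K_\tau^2-K_n^2,\label{W1}\\
(\alpha_n-\beta_n)K_\tau&=\mathcal W_2-(\beta_\tau-\alpha_\tau)K_n .\label{W2}
\end{align}

Regularity gives $|\beta_\tau|\le\Lambda^2/s_*$, so $\alpha_\tau\beta_\tau$, $K_n$ and $(\beta_\tau-\alpha_\tau)K_n$ are all $O(1)$. We also have $\alpha_n\ge1/\lambda$. The unknown term $K_\tau^2$ enters Eq.~\eqref{W1} with a favorable sign, so that
\[
\alpha_n(\alpha_n-\beta_n)\ge\alpha_n^2-Cw\ge\alpha_n^2/2 .
\]
Equation~\eqref{W2} now gives $|K_\tau|\le Cw/\alpha_n$. In particular $K_\tau^2\le C\lambda^2w^2\le Cw$, and Eq.~\eqref{W1} gives $|\beta_n|\le Cw/\alpha_n$. We conclude that
\begin{equation}\label{small}
N|K_\tau|+N|\beta_n|\le C\eta,\qquad |\beta_n|\le\alpha_n/2 .
\end{equation}

These estimates have two consequences. First,
\begin{equation}\label{zprime}
z'=\partial_n\rho=h\kappa+Nh\beta_n=h\kappa\,(1+\beta_n/\alpha_n)
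\end{equation}
is positive away from the poles and is $O(s_*)$. We can thus choose the origin so that $z$ increases along $\Gamma$ from $-\sigma$ to $\sigma$, with $0<\sigma\le C$. Second, $|\omega'|=2N|K_\tau|/h\le C\eta/s_*$. If $\Omega$ is the value of $\omega$ at $s=L/2$, then
\begin{equation}\label{rigid}
|\omega-\Omega|\le C\eta\,\log\frac{L}{2s_*}\qquad\text{on }\Gamma .
\end{equation}
The surface therefore rotates almost rigidly, although we have no bound on $\Omega$ itself yet.

\subsection{Multipole moments from surface data}

We now derive an exact expression for the axis potential in terms of data on $\Gamma$. Let $G$ be the matrix of scalar products of $(\partial_t,\partial_\varphi)$. Then
\begin{equation}\label{current}
\mathcal J:=\tfrac12G^{-1}dG=E(\omega)\,\mathcal J_0\,E(-\omega),\qquad
\mathcal J_0=\mat{\alpha}{hK/N}{-NK/h}{\beta},\qquad E(x):=\mat10x1 .
\end{equation}
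By definition $d\mathcal J=-2\mathcal J\wedge\mathcal J$, and the vacuum equations give $d(\rho\star\mathcal J)=0$. The upper right entry of the latter says that $h^2\star K$ is closed. This form vanishes on the axis, so we can deform $\Gamma$ to a large semicircle and use Eq.~\eqref{AF}:
\begin{equation}\label{komar}
\int_\Gamma h^2K_n\,ds=-4J .
\end{equation}
In particular $|J|\le C$.

Let us fix a real number $k>\sigma$ and set
\begin{equation}
u=k-z,\qquad R=\sqrt{\rho^2+u^2},\qquad T=\frac{u+\rho\,\star}{R}.
\end{equation}
The function $R$ vanishes only at the point $z=k$ of the northern axis. The operator $T$ rotates one-forms, so
\[
TX\wedge TY=X\wedge Y,\qquad TX\wedge Y+X\wedge TY=\frac{2u}{R}X\wedge Y .
\]
Direct differentiation gives $d(u/R)=\rho\star d(1/R)$, which implies the first of the two identities
\begin{equation}\label{Tid}
d(TX)=\frac{u\,dX+d(\rho\star X)}{R},\qquad (T-1)\frac{d\rho}{\rho}=-d\log(R+u).
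\end{equation}
The second is immediate from $R^2=\rho^2+u^2$. It follows that $d[(T-1)\mathcal J]$ and $(T-1)\mathcal J\wedge(T-1)\mathcal J$ both equal $2(1-u/R)\,\mathcal J\wedge\mathcal J$. Hence the Belinski--Zakharov system
\begin{equation}\label{BZ}
d\Psi=(T-1)\mathcal J\,\Psi=\frac1R\Big(\rho\star\mathcal J-\frac{\rho^2\mathcal J}{R+u}\Big)\Psi
\end{equation}
is integrable.

In order to handle the axis, let us set $\Phi=g\Psi$ with $g=\diag\big(N,(R+u)/N\big)E(-\omega)$. We have
\[
dg\,g^{-1}=\mat{\alpha}{0}{-\frac{R+u}{N^2}d\omega}{d\log(R+u)-\alpha},\qquad
g\mathcal Jg^{-1}=\mat{\alpha}{\frac{R-u}{2N^2}d\omega}{-\frac{R+u}{2N^2}d\omega}{\frac{d\rho}{\rho}-\alpha}.
\]
Using Eq.~\eqref{Tid}, the system becomes
\begin{equation}\label{regular}
d\Phi=\mat{T\alpha}{\frac{R-u}{2N^2}(T-1)d\omega}{-\frac{R+u}{2N^2}(T+1)d\omega}{-T\alpha}\Phi .
\end{equation}
The coefficient is smooth up to the boundary of $\mathcal O$, except at the point $R=0$, near which it is bounded. It is $O(r^{-2})$ at infinity. Since $\mathcal O$ is simply connected, there is a solution that is continuous on all of $\mathcal O$ and tends to the identity at infinity.

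Along the axis $T=\operatorname{sgn}u$, and Eq.~\eqref{regular} is triangular. Let us extend Eq.~\eqref{fb} to the southern axis by $b=2\int_{-\infty}^z\omega\,dz$, and put $B=2u\omega+b$. On both parts of the axis $dB=2u\,d\omega$, and $B\to0$ at infinity. Integration gives
\begin{equation}\label{axis}
\Phi=\begin{cases}
\diag(1/N,N)\,\mat1B01, & z\ge k,\\[8pt]
\diag(N,1/N)\,E(-B)\,\mathcal P(k), & \sigma\le z\le k,\\[2pt]
\diag(N,1/N)\,E(-B), & z\le-\sigma .
\end{cases}
\end{equation}
The constant matrix $\mathcal P(k)$ is fixed by continuity at $z=k$, where $B=b$:
\begin{equation}\label{P}
\mathcal P(k)=\frac1f\mat{1}{b}{b}{f^2+b^2}\bigg|_{z=k}.
\end{equation}
It is symmetric and has unit determinant.

It remains to connect the two poles through $\Gamma$. The corotating solution $E(-\Omega)\Psi$ satisfies Eq.~\eqref{BZ} with $\omega$ replaced by $\omega-\Omega$ in Eq.~\eqref{current}. Let $U(k)$ be the transport matrix of this system from the south pole to the north pole. We label the two poles by $-$ and $+$, and define
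\begin{equation}
u_\pm=k\mp\sigma,\qquad B_\pm=2\Omega u_\pm+b_\pm=:2\Omega k+c_\pm ,
\end{equation}
where $c_\pm$ are real constants. At the poles $R+u=2u_\pm$. By Eq.~\eqref{axis}, the corotating solution equals $\diag(1,1/2u_-)E(-B_-)$ at the south pole and $\diag(1,1/2u_+)E(-B_+)\mathcal P$ at the north pole. We obtain the exact relation
\begin{equation}\label{exact}
\mathcal P=E(B_+)\,V\,E(-B_-),\qquad V:=\diag(1,2u_+)\;U\;\diag\!\Big(1,\frac1{2u_-}\Big).
\end{equation}
In components, using $\mathcal P_{21}=\mathcal P_{12}$,
\begin{gather}
\mathcal P_{12}=V_{12},\qquad \mathcal P_{11}=V_{11}-B_-V_{12},\qquad \mathcal P_{22}=V_{22}+B_+V_{12},\label{comp}\\
V_{12}-V_{21}=B_+\mathcal P_{11}-B_-V_{22}.\label{sym}
\end{gather}

\subsection{Approach to the Kerr limit}

\subsubsection{Transport along the surface}

Let $\mathcal D$ be the set of complex $k$ at distance at least $1/2$ from the segment $[-\sigma,\sigma]$, and let $\langle k\rangle=1+|k|$. For $k\in\mathcal D$, on $\Gamma$ we have $|u|\ge\langle k\rangle/C$. By Eq.~\eqref{eta} we also have $\rho^2\le C\eta\le1/16$. The branch $R=u(1+\rho^2/u^2)^{1/2}$ is therefore analytic on $\mathcal D$, and so are $U$ and $V$. Equation~\eqref{exact} continues $\mathcal P$ analytically to $\mathcal D$, where it remains symmetric with unit determinant.

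On $\Gamma$,
\[
\rho(\star\mathcal J_0)_\tau=\mat{h\kappa}{h^2K_n}{-N^2K_n}{Nh\beta_n},\qquad
\rho^2(\mathcal J_0)_\tau=\mat{N^2h^2\alpha_\tau}{Nh^3K_\tau}{-N^3hK_\tau}{N^2hh'} .
\]
By Eqs.~\eqref{reg}, \eqref{eta}, \eqref{small} and \eqref{zprime}, the second matrix is $O(\eta s_*)$, and the first is $Z+O(\eta s_*)$, where
\[
Z=\mat{z'}{h^2K_n}{0}{0}=O(s_*) .
\]
Conjugation by $E(\omega-\Omega)$ changes both by $O(\eta)$. This follows from Eq.~\eqref{rigid}, because $s_*$ times any fixed power of $\log(L/2s_*)$ is bounded. The equation for $U$ thus has coefficient
\[
Z/u+O\big(\eta/\langle k\rangle\big).
\]

The system $\Psi'=Z\Psi/u$ can be solved exactly. Its second row $\Psi_2$ is constant, and its first row obeys $(u\Psi_1)'=h^2K_n\Psi_2$. Using Eq.~\eqref{komar} and Gr\"onwall's inequality on $[0,L]$, we find
\[
U=\mat{u_-/u_+}{-4J/u_+}{0}{1}+O\big(\eta/\langle k\rangle\big).
\]
With $p=u_+u_-=k^2-\sigma^2$, this means that uniformly on $\mathcal D$
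\begin{equation}\label{V}
\begin{aligned}
V_{11}&=\frac{u_-}{u_+}+O\Big(\frac{\eta}{\langle k\rangle}\Big), &
V_{12}&=-\frac{2J}{p}+O\Big(\frac{\eta}{\langle k\rangle^2}\Big),\\
V_{21}&=O(\eta), &
V_{22}&=\frac{u_+}{u_-}+O\Big(\frac{\eta}{\langle k\rangle}\Big).
\end{aligned}
\end{equation}
In particular $V$ is analytic at infinity. By Cauchy's estimates, each of its coefficients in powers of $1/k$ is $O(1)$.

\subsubsection{Bounds on the constants}

The errors in Eq.~\eqref{V} are multiplied by $B_\pm$ in Eq.~\eqref{comp}, so we must show that $\Omega$ and $c_\pm$ are bounded. Equations~\eqref{AF} and~\eqref{P} give the first Laurent coefficients of $\mathcal P$:
\begin{equation}\label{Pinf}
\mathcal P_{11}=1+\frac2k+\dots,\qquad \mathcal P_{22}=1-\frac2k+\dots,\qquad \mathcal P_{12}=-\frac{2J}{k^2}+\dots
\end{equation}
Let us write $V_{22}=1+v/k+\dots$, where $v=-2\sigma+O(\eta)$. The limit $k\to\infty$ of Eq.~\eqref{sym} gives
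\begin{equation}\label{Delta}
\Delta:=c_--c_+=4\Omega\,[1+\sigma+O(\eta)]+O(\eta).
\end{equation}

Suppose that $|\Omega|\ge1$. The linear functions $B_\pm$ then have real zeros $k_\pm$, with
\[
k_+-k_-=\frac{\Delta}{2\Omega}=2(1+\sigma)+O(\eta)>2\sigma+1 .
\]
The real points outside $\mathcal D$ form an interval of length $2\sigma+1$, so at least one of $k_\pm$ lies in $\mathcal D$. At $k_+$, Eq.~\eqref{sym} reads $V_{12}-V_{21}=-\Delta V_{22}$. At $k_-$ it reads $V_{12}-V_{21}=-\Delta V_{11}$. By Eq.~\eqref{V}, on $\mathcal D$ the left-hand side is $O(1)$, while $|V_{11}|$ and $|V_{22}|$ are at least $1/C$. Hence $\Delta=O(1)$, and Eq.~\eqref{Delta} bounds $\Omega$. If instead $|\Omega|<1$, Eq.~\eqref{Delta} bounds $\Delta$. In both cases $\Omega$ and $c_--c_+$ are $O(1)$.

To bound the sum $c_++c_-$, note that by Eq.~\eqref{comp} the $k^{-2}$ coefficient of $\mathcal P_{11}$ is $2Jc_-+O(1)$. The $k^{-1}$ coefficient of Eq.~\eqref{sym} therefore gives
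\[
2c_++(4J\Omega-v)\,c_-=O(1).
\]
The $k^{-1}$ coefficient of $\mathcal P_{22}=V_{22}+B_+V_{12}$ gives $4J\Omega-v=2$. Thus $c_++c_-=O(1)$, and both constants are bounded.

\subsubsection{The axis potential}

Let us define $F_1=p\mathcal P_{11}$, $F_2=p\mathcal P_{22}$ and $H=p\mathcal P_{12}$. Equations~\eqref{comp} and~\eqref{V} now give
\[
F_1=u_-^2+2JB_-+O(\eta\langle k\rangle),\qquad F_2=u_+^2-2JB_++O(\eta\langle k\rangle),\qquad H=-2J+O(\eta).
\]
Comparing with Eq.~\eqref{Pinf} as $k\to\infty$, we find $2\sigma+4J\Omega=2+O(\eta)$, which is the Smarr relation up to $O(\eta)$. Hence
\begin{equation}\label{F}
F_1=k^2+2k+A_1+O(\eta\langle k\rangle),\qquad F_2=k^2-2k+A_2+O(\eta\langle k\rangle),
\end{equation}
with real constants $A_{1,2}=O(1)$.

The condition $\det\mathcal P=1$ reads $F_1F_2-H^2=p^2$. It implies that the polynomial
\[
(A_1+A_2-4+2\sigma^2)\,k^2+2(A_2-A_1)\,k+A_1A_2-4J^2-\sigma^4
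\]
is $O(\eta)$ on the circle $|k|=\sigma+1$. Its coefficients are then $O(\eta)$. The first two give $A_{1,2}=2-\sigma^2+O(\eta)$, and the last gives $4-4\sigma^2-4J^2=O(\eta)$. Therefore
\begin{equation}\label{sigma}
\sigma^2=1-\chi^2+O(\eta),\qquad A_{1,2}=1+\chi^2+O(\eta).
\end{equation}
Since $\sigma^2>0$, this proves the bound on $\chi$ in Eq.~\eqref{main}. It also shows that $\mathcal D$ contains the region $|k|\ge2$.

By Eq.~\eqref{P}, $\mathcal E=(p+iH)/F_1$. Using Eqs.~\eqref{F} and~\eqref{sigma}, for $|k|\ge2$ we obtain
\begin{equation}
\xi(k)=\frac{F_1-p-iH}{F_1+p+iH}
=\frac{k+1+i\chi+O(\eta|k|)}{(k-i\chi)(k+1+i\chi)+O(\eta|k|)}
=\frac1{k-i\chi}+O\Big(\frac{\eta}{|k|}\Big).
\end{equation}
Here we used that $|\chi|$ and $|1+i\chi|$ are below $3/2$, so that the denominator is at least $|k|^2/C$ in modulus.

It follows that $\operatorname{Re}m_1=O(\eta)$, so the center of mass lies within $O(\eta)$ of our origin. After shifting the origin to it, we still have $\xi=1/(k-i\chi)+O(\eta)$ on $|k|=3$. Cauchy's estimates give
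\begin{equation}
|m_j-(i\chi)^j|\le C\,3^j\eta\qquad\text{for all }j .
\end{equation}
Each multipole moment is a fixed polynomial in finitely many $m_j$ and $\bar m_j$, so $\delta_\ell\le C_\ell\,\epsilon w$. This completes the proof of the theorem. \hfill$\square$

\subsection{Regularity of soft ECOs}\label{sec:reg}

The bounds on $\kappa$ and $K_n$ in Eq.~\eqref{reg} need not be assumed if the whole curvature is moderate.

\medskip\noindent\textbf{Proposition.} \emph{Let $\mathcal S$ be a level set of $N$ with $\kappa>0$. Suppose that $L$, the Gaussian curvature of $\mathcal S$, and the components of the Riemann tensor on $\mathcal S$ in the frame $(e^0,\tau,n,e^3)$ are at most $\Lambda_0$ in modulus. If $\lambda$ is small enough in terms of $\Lambda_0$, then $\mathcal S$ is $\Lambda$-regular with $\Lambda=\Lambda(\Lambda_0)$, and $\delta_\ell\le C_\ell(\Lambda_0)\,\epsilon$.}

\medskip
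To derive this result, let all constants depend on $\Lambda_0$. The Gaussian curvature is $-h''/h$, and at the poles $h=0$ and $|h'|=1$. Gr\"onwall's inequality gives $1/C\le h^2+h'^2\le C$. Wherever $h$ is small, it therefore decreases to zero in one direction within a distance $Ch$. Since $h$ vanishes only at the poles, $s_*/C\le h\le Cs_*$. Moreover $2=|\int h''ds|\le CL^2$, and so $\int h\,ds\ge1/C$.

Let us define $k_1$ by $\nabla_\tau n=k_1\tau$. Since $\alpha_\tau=0$, Eq.~\eqref{curv2} gives
\begin{equation}\label{codazzi}
\alpha_nk_1-3K_\tau^2=\mathcal R_1,\qquad \frac{\kappa'}{N}-3K_\tau K_n=\mathcal R_2,\qquad \frac{(hK_n)'}{h}-(k_1-\beta_n)K_\tau=\mathcal R_3,
\end{equation}
where the $\mathcal R_i$ are frame components of the Riemann tensor.

Near a pole $K_\tau\to0$, so $|(k_1-\beta_n)K_\tau|\le1$ there. As long as this inequality persists, the third equation gives $|K_n|\le Cs_*$. The pointwise argument leading to Eq.~\eqref{small}, together with the first equation, then gives $|K_\tau|+|\beta_n|+|k_1|\le C\lambda$. For small $\lambda$ this improves the inequality to $|(k_1-\beta_n)K_\tau|\le1/2$. By continuity, all these bounds hold from each pole up to $s=L/2$.

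The second equation now gives $|(\log\kappa)'|\le C\lambda$, so $\kappa$ varies by a bounded factor. The vacuum equation $R_{00}=0$ reads $\nabla\cdot(\rho\alpha)=2\rho|K|^2\ge0$. Integrating it over $\mathcal O$ and using Eq.~\eqref{AF}, we find $\int_\Gamma h\kappa\,ds\le2$. Hence $\kappa\le C$, which completes Eq.~\eqref{reg}. Since $w\le1+2\Lambda_0$, the theorem applies. \hfill$\square$

\subsection{Optimality of the bound}

The dependence of Eq.~\eqref{main} on $\epsilon$ and $w$ cannot be improved. Let us consider the static Zipoy--Voorhees solution~\cite{ZV}, which for $x>1$ has
\[
N^2=\Big(\frac{x-1}{x+1}\Big)^{\gamma},\qquad h^2=(x+1)^{1+\gamma}(x-1)^{1-\gamma}\sin^2\vartheta,\qquad
q=\Sigma^2\Big(\frac{dx^2}{x^2-1}+d\vartheta^2\Big),
\]
\[
\Sigma^2=(x+1)^{\gamma^2+\gamma}(x-1)^{\gamma^2-\gamma}(x^2-\cos^2\vartheta)^{1-\gamma^2}.
\]
In these units the mass is $\gamma$. We shall take $\gamma\to1$, so the rescaling to unit mass does not affect the estimates. On the axis $z=x$ and $\xi=\tanh[\gamma\operatorname{artanh}(1/z)]$, which gives $\delta_2=|\gamma^2-1|/(3\gamma^2)$.

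We place the surface at $x=1+\varsigma$, with $\varsigma\to0$, and choose $\gamma=1+\mu$ with
\[
\varsigma\le\mu\le1/|\log\varsigma| .
\]
Then $\varsigma^\mu\asymp1$, where $\asymp$ denotes two-sided bounds with absolute constants. It follows that $\Sigma\asymp1$, $h\asymp\sin\vartheta$ and $N\asymp\sqrt\varsigma$. Moreover $K=0$, $\alpha_\tau=0$, and
\[
\alpha_n=\frac{\gamma}{\Sigma\sqrt{x^2-1}},\qquad
\beta_n=\frac{x-\gamma}{\Sigma\sqrt{x^2-1}},\qquad
|\mathcal W|=\frac{\gamma\,(\mu-\varsigma)}{\Sigma^2(x^2-1)} .
\]
The surfaces are thus uniformly regular, with $\kappa\asymp1$, $\lambda^2\asymp\epsilon\asymp\varsigma$ and $w\asymp\mu/\varsigma$. In particular $\lambda^2w\asymp\mu\to0$, so the theorem applies, and
\begin{equation}
\delta_2\asymp\mu\asymp\epsilon\,w .
\end{equation}

The other independent tidal components are $\alpha_n\partial_n\log\Sigma$ and $\alpha_n(\log\Sigma)'$, by Eq.~\eqref{codazzi}. Both are $O(\mu/\varsigma)$. The choice $\mu=2\varsigma$ therefore gives soft exteriors with $\delta_2\asymp\epsilon$. The choice $\mu=1/|\log\varsigma|$ gives logarithmic hair, at the price of a curvature $w\asymp1/(\epsilon|\log\epsilon|)$.

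\subsection{Testing the surface curvature with multipole moments}

The theorem can also be read as a lower bound on the curvature. For a regular surface, either $\lambda^2w>c_0$, or Eq.~\eqref{main} holds with $4\epsilon\le\Lambda\lambda^2$. Restoring the mass, in both cases
\begin{equation}\label{lower}
\frac1{M^2}+\max_{\mathcal S}|\mathcal W|\;\ge\;\frac{\min(1,\delta_\ell)}{C_\ell\,\lambda^2}.
\end{equation}
This requires no smallness of $\lambda$ or $w$. It extends to spinning objects, and beyond perturbation theory, the scaling found in Ref.~\cite{BCL}.

If the surface gravity is also bounded below, $\kappa\ge1/(\Lambda M)$, then $\lambda^2\le4\Lambda\epsilon M^2$, and Eq.~\eqref{lower} becomes $w\ge\min(1,\delta_\ell)/(C_\ell\,\epsilon)$. At fixed spin, saturating the logarithmic term of Eq.~\eqref{old} thus forces $w\gtrsim1/(\epsilon|\log\epsilon|)$, so the object is not soft. This does not contradict Eq.~\eqref{old}, which is only an upper bound, but it changes its observational meaning. Up to the constant $C_2$, a deviation $\delta_2=10^{-4}$ can come from a soft, regular ECO only if $\epsilon\gtrsim10^{-4}$, whatever the spin. For $\epsilon=10^{-40}$, the same deviation would require a curvature some $10^{36}$ times that of a horizon.

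\section{Conclusions and Open Issues}

We have shown that the multipolar hair of an axisymmetric ECO with a regular surface is bounded by its closeness parameter times one eigenvalue of the Weyl tensor. The bound is nonlinear and uniform in the spin, and for soft objects it replaces the conjectured logarithmic law by a linear one. Several questions remain open:
\begin{itemize}
\item We have not evaluated the constants $C_\ell$, so the numbers above only illustrate the scaling. For a given model, Eq.~\eqref{exact} could be used to compute the coefficients.
\item We have proved optimality only with nonspinning solutions. We expect the linear rate to be attained at every subextremal spin, but have not shown it.
\item A bound on the Kretschmann scalar alone does not control $\mathcal W$ when the object rotates, since electric and magnetic parts can cancel. Whether it implies Eq.~\eqref{old} nonperturbatively is not settled here.
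\item The theorem requires $\lambda\ll M$. It does not cover objects sitting in the long throat of an extremal geometry, where the lapse is small but $\lambda\sim M$.
\item The method relies on axisymmetry and on a vacuum exterior. Non-axisymmetric configurations, such as fuzzball microstates, need a different argument.
\end{itemize}

\end{document}
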